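\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{ques}[prop]{Question}
\newtheorem{algo}{Algorithm}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\tc}{t_{\mathrm c}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A short proof of the critical time bounds for weakly
constrained-degree percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In constrained-degree percolation the edges of a graph arrive at independent
uniform times, and an edge is accepted unless one of its endpoints already has
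$\kappa$ accepted edges. Hartarsky and de Lima proved that the critical time
on $\bbZ^d$ is at most $1.7/d$ when $10\le\kappa<2d$, and for some smaller
$\kappa$ in low dimensions. Their proof goes through a new estimate for mixed
site-bond percolation and a computer verification for $d\le4000$.

We give a short proof, checkable by hand, whose only external input is that
bond percolation on the square lattice has critical probability $1/2$. It also
covers $\kappa=9$ for all $d\ge4$. The same comparison yields the other two
theorems of Hartarsky and de Lima, and lowers their bound for $d=3$,
$\kappa=5$ from $0.62$ to $1/2$.
\end{abstract}

\section{Introduction}
\subsection{Model}
Let $G=(\bbV,\bbE)$ be an infinite connected transitive graph of finite degree
$\Delta$, with an origin $0$, and let $\kappa$ be a positive integer. The edges
carry independent clocks $(U_e)_{e\in\bbE}$, uniform on $[0,1]$, and are
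initially closed. At time $U_e$ the edge $e$ opens for good, unless one of its
endpoints already has $\kappa$ open edges, in which case $e$ never opens. This
defines the process almost surely, because there is no infinite path along
which the clocks decrease.

We write $\theta^{G,\kappa}(t)$ for the probability that the open cluster of
$0$ is infinite at time $t$. This is a non-decreasing function of $t$, and the
\emph{critical time} is
\[\tc^{G,\kappa}=\sup\{t\in[0,1]:\theta^{G,\kappa}(t)=0\}.\]
For the nearest-neighbour lattice $\bbL^d$ on $\bbZ^d$ we abbreviate it to
$\tc^\kappa(d)$. The critical probability of Bernoulli bond percolation on
$\bbL^d$ is denoted by $\pc(d)$.

\subsection{Related Works}
The model is due to Teodoro \cite{Teodoro}. De Lima, Sanchis, dos Santos,
Sidoravicius and Teodoro \cite{DeLima} showed that $1/2<\tc^3(2)<1$ and that
$\kappa=2$ never produces an infinite cluster on $\bbL^d$. The first nontrivial
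upper bounds on the critical time for $d\ge3$ were obtained by Hartarsky and
de Lima \cite{HdL}. They are the subject of this note, and we know of no other
proof of them. Later work has dealt with uniqueness of the infinite cluster
\cite{Arcanjo} and sharpness of the phase transition \cite{HS}.

Our argument also draws on a principle from the theory of epidemics. Suppose
that each vertex independently selects a random set of out-neighbours. To
compare two such models, it is enough to compare the probabilities that the
selected set misses each given set. This is a theorem of Kuulasmaa
\cite{Kuulasmaa}, closely related to work of McDiarmid \cite{McDiarmid}. A
version of it was recently proved and applied to $k$-neighbour graphs by
B\"aumler, Jahnel, K\"oppl, Lodewijks, Reeves and T\'obi\'as \cite{Baumler}.
Liu, Xiang and Zou \cite{LXZ} combined it with projections to the plane to show
that the two-neighbour graph percolates in all dimensions $d\ge3$. Independence
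between vertices fails in our setting, so we prove what we need directly.

\subsection{Results}
Our main purpose is to give a simple proof of the following bound.
\begin{thm}
\label{th:general}
We have $\tc^\kappa(d)\le1.7/d$ in each of the cases
\[d=4,\ \kappa\ge7;\qquad d\in\{5,6\},\ \kappa\ge8;\qquad d\ge7,\ \kappa\ge9.\]
\end{thm}
This contains \cite[Theorem 1]{HdL} with all its low-dimensional cases. For
$d\ge7$, the constraint $\kappa=9$ is covered there only when $d\le12$ or
$d\in\{14,16\}$. The next statement is \cite[Theorem 2]{HdL}.
\begin{thm}
\label{th:high}
If $\kappa_n\to\infty$ and $d_n\to\infty$, then
$d_n\,\tc^{\kappa_n}(d_n)\to1/2$.
\end{thm}
Finally, let $\bbL^2_\boxtimes$ be the graph on $\bbZ^2$ in which $x$ and $y$
are adjacent when $\|x-y\|_\infty=1$. In \cite[Theorem 3]{HdL} both critical
times below are bounded by $0.62$.
\begin{thm}
\label{th:low}
We have $\tc^5(3)\le1/2$ and $\tc^{\bbL^2_\boxtimes,7}\le0.56$.
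\end{thm}

\subsection{Ideas of the proofs}
We start as in \cite{HdL}. We look for an infinite path along which the
constraint plays no role. To do so, we project $\bbZ^d$ onto $\bbZ^2$, a device
credited there to Holley and Liggett \cite{HL}, and explore at most one vertex
in each fibre. A vertex that can still extend the exploration then has at most
three previously examined edges.

In \cite{HdL} the exploration first asks whether the constraint at a vertex
could be active, and then examines its edges one at a time, conditionally on
the answer. The result is a comparison with mixed site-bond percolation. To
show that this model is supercritical, a differential inequality of Chayes and
Schonmann \cite{CS} has to be sharpened. The cubic lattice is treated by a
second exploration, which dominates bond percolation but has to keep track of
the order of the clocks.

We instead reveal all the edges of a vertex at once, and estimate only the
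probability that it makes no progress in a given set of directions. A union
bound does this: either the clocks in those directions are all late, or too
many clocks at the vertex are early. The estimate is all that is needed. Indeed,
imagine stopping the exploration after $n$ steps and continuing with Bernoulli
bond percolation in the plane. By the one-vertex replacement argument of
\cite{Kuulasmaa,Baumler}, the probability of reaching infinity is
non-decreasing in $n$. Mixed percolation and the order of the clocks never
appear, and one proposition gives all three theorems.

\section{General case---proof of Theorems \ref{th:general} and \ref{th:high}}
Fix $G$, $\kappa$ and $t$. We call the $2D$ unit vectors of $\bbZ^D$
\emph{directions}. Given a positive integer $m_u$ for each direction $u$, a
\emph{projection} is a map $\Phi:W\to\bbZ^D$, where $0\in W\subset\bbV$, such
that
\begin{itemize}
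\item adjacent vertices of $W$ have equal or adjacent images in $\bbL^D$;
\item each $x\in W$ has at least $m_u$ neighbours in $\Phi^{-1}(\Phi(x)+u)$,
for every direction $u$.
\end{itemize}
For Theorems \ref{th:general} and \ref{th:high} the only example needed is
$W=\bbZ^d$, $m_u=m=\lfloor d/D\rfloor$ and
\begin{equation}
\label{eq:Phi}
\Phi(x)=\bigl(x_1+\dots+x_m,\ \dots,\ x_{(D-1)m+1}+\dots+x_{Dm}\bigr).
\end{equation}
For $1\le k\le2D$ consider the binomial tail probability
\[\eps_k=\bbP\bigl(\Bin(\Delta-2D+k,t)>\kappa-2D+k\bigr).\]
It is non-increasing in $\kappa$. It is also non-increasing in $k$, since one
more trial adds at most one success.

\begin{prop}
\label{prop:main}
Let $\Phi$ be a projection. Let $\eta$ be independent bond percolation on
$\bbL^D$ in which the edges parallel to $u$ are closed with probability
$r_u=r_{-u}$. Assume that every non-empty set $J$ of directions satisfies
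\begin{equation}
\label{eq:criterion}
\prod_{u\in J}(1-t)^{m_u}+\eps_{|J|}\le\prod_{u\in J}r_u.
\end{equation}
Then $\theta^{G,\kappa}(t)\ge\bbP(0\leftrightarrow\infty\text{ in }\eta)$.
\end{prop}
\begin{proof}
Following \cite{HdL}, call an edge $e$ \emph{feasible} if $U_e\le t$, and call
a vertex \emph{saturated} if it has more than $\kappa$ feasible edges. A
feasible edge with unsaturated endpoints is open at time $t$. We construct
disjoint sets $A_n,T_n\subset W$ of \emph{active} and \emph{treated} vertices,
making all choices according to a fixed enumeration of $W$.

\begin{algo}
Start with $A_0=\{0\}$ and $T_0=\varnothing$. If $A_n=\varnothing$, nothing
changes any more. Otherwise, choose $a\in A_n$, put $v=\Phi(a)$, and call a
direction $u$ \emph{free} if $v+u\notin\Phi(A_n\cup T_n)$. Reveal which edges
at $a$ are feasible.

If $a$ is saturated, it has no children. If not, then for each free $u$ choose
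one vertex of $\Phi^{-1}(v+u)$ joined to $a$ by a feasible edge, provided that
there is one, and call it the \emph{child} of $a$ in direction $u$. Set
$T_{n+1}=T_n\cup\{a\}$, and obtain $A_{n+1}$ from $A_n$ by replacing $a$ with
its children.
\end{algo}

By construction, $\Phi$ is injective on $A_n\cup T_n$. A vertex with a child is
unsaturated, as are all its ancestors, so it belongs to the open cluster of $0$
at time $t$. If $A_n$ is never empty, there are infinitely many such vertices.
Hence
\begin{equation}
\label{eq:survival}
\theta^{G,\kappa}(t)\ge\lim_{n\to\infty}\bbP(A_n\neq\varnothing).
\end{equation}

\emph{One step.} Let $\cF_n$ be the information revealed in the first $n$
steps. Given $\cF_n$, the edges with no endpoint in $T_n$ are unrevealed, so
they are feasible independently with probability $t$. We claim that, when
$A_n\neq\varnothing$, every set $J$ of free directions satisfies
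\begin{equation}
\label{eq:step}
\bbP(a\text{ has no child in any direction of }J\mid\cF_n)\le\prod_{u\in J}r_u.
\end{equation}
We may assume that $k=|J|\ge1$. On the event in \eqref{eq:step}, either no edge
from $a$ to $\Phi^{-1}(v+J)$ is feasible, or $a$ is saturated. These edges are
unrevealed, so the first alternative has probability at most
$\prod_{u\in J}(1-t)^{m_u}$. As for the second, $\Phi$ maps the neighbours of
$a$ in $T_n$ to distinct neighbours of $v$ outside $v+J$. We can therefore set
aside exactly $2D-k$ edges at $a$ that include all the revealed ones. If $a$ is
saturated, more than $\kappa-2D+k$ of the other $\Delta-2D+k$ edges are
feasible, which has probability $\eps_k$. Now \eqref{eq:criterion} gives
\eqref{eq:step}.

\emph{Comparison.} Take $\eta$ independent of the clocks, and call an infinite
self-avoiding $\eta$-open path a \emph{ray}. Let
\[E_n=\{\text{some ray starts in }\Phi(A_n)\text{ and avoids }\Phi(T_n)\}.\]
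We show that $\bbP(E_{n+1})\ge\bbP(E_n)$. Condition on $\cF_n$, where we may
assume that $A_n\neq\varnothing$, and on the states in $\eta$ of all edges not
containing $v$. This determines the set $I$ of starting points of rays that
avoid $\Phi(T_{n+1})=\Phi(T_n)\cup\{v\}$. The event $E_{n+1}$ says that
$\Phi(A_{n+1})$ meets $I$.

If $I$ meets $\Phi(A_n\setminus\{a\})$, then $E_{n+1}$ is certain. Otherwise
$I$ is disjoint from $\Phi(A_n\cup T_n)$, so the directions in
$J=\{u:v+u\in I\}$ are free. A ray witnessing $E_n$ must then visit $v$, since
it does not start in $I$, and the site following $v$ on it lies in $I$. Thus
$E_n$ requires an $\eta$-open edge from $v$ to $v+J$, and has conditional
probability at most $1-\prod_{u\in J}r_u$. On the other hand, $E_{n+1}$ occurs
whenever $a$ has a child in a direction of $J$. By \eqref{eq:step}, its
conditional probability is at least $1-\prod_{u\in J}r_u$.

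We conclude that
$\bbP(A_n\neq\varnothing)\ge\bbP(E_n)\ge\bbP(E_0)
=\bbP(0\leftrightarrow\infty\text{ in }\eta)$
for all $n$, and \eqref{eq:survival} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $t=1.7/d$ and $q=(1-t)^{\lfloor d/2\rfloor}$, and use \eqref{eq:Phi} with
$D=2$. It suffices to show that
\begin{equation}
\label{eq:numbers}
q\le0.44,\qquad\eps_1<0.06,\qquad\eps_2<0.025.
\end{equation}
Indeed, as $\eps_4\le\eps_3\le\eps_2$, these bounds give $q^k+\eps_k<2^{-k}$
for $k=1,2,3,4$. Then \eqref{eq:criterion} holds with all $r_u$ equal to some
$r<1/2$, and $\eta$ percolates by Kesten's theorem that $\pc(2)=1/2$
\cite{Kesten80}.

Let $d\ge7$ and $\kappa\ge9$. Since
$-\log(1-t)\ge\sum_{j\ge1}t^j/2^{j-1}=2t/(2-t)$, we have
\[-\log q\ge\frac{1.7(d-1)}{2d-1.7}\ge\frac{10.2}{12.3}>0.829>-\log0.44.\]
Next, let $X$ have law $\Bin(2d-2,t)$ and put $\lambda=2dt=3.4$. For
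$7\le j\le2d-2$, the inequalities $1-x\le e^{-x}$ and $\lambda<j/2$ give
\begin{align*}
\bbP(X=j)&=\frac{\lambda^j}{j!}(1-t)^{2d-2-j}
\prod_{i=2}^{j+1}\Bigl(1-\frac{i}{2d}\Bigr)\\
&\le\frac{\lambda^j}{j!}
\exp\Bigl(-\lambda+\frac{\lambda(j+2)-j(j+3)/2}{2d}\Bigr)
\le e^{-\lambda}\frac{\lambda^j}{j!}.
\end{align*}
Now $e^\lambda<30$, while $\sum_{j=0}^6\lambda^j/j!>28.23$ and
$\sum_{j=0}^7\lambda^j/j!>29.27$. Therefore
\[\eps_1\le\bbP(X\ge7)<1-\frac{28.23}{30}<0.06,\qquad
\eps_2\le\bbP(X\ge8)<1-\frac{29.27}{30}<0.025.\]

For $d\le6$ we may take the smallest permitted $\kappa$. As $\eps_2\le\eps_1$,
the following table gives \eqref{eq:numbers}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
(d,\kappa)&q&\eps_1=\bbP(\Bin(2d-3,t)\ge\kappa-2)\\\hline
(4,7)&0.575^2<0.34&t^5<0.014\\
(5,8)&0.66^2<0.44&7t^6(1-t)+t^7<0.008\\
(6,8)&(43/60)^3<0.37&\sum_{j=6}^9\binom9jt^j(1-t)^{9-j}<0.020
\end{array}
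\]
This covers all the cases of the theorem.
\end{proof}

For the asymptotic result we only change the dimension $D$.
\begin{proof}[Proof of Theorem \ref{th:high}]
The expected number of self-avoiding paths of $n$ feasible edges from $0$ is at
most $2d(2d-1)^{n-1}t^n$, whence $\tc^\kappa(d)\ge1/(2d-1)$.

Conversely, fix $c>1/2$. Kesten \cite{Kesten90} proved that $D\pc(D)\to1/2$ as
$D\to\infty$, so we can fix $D$ and $r$ with $e^{-c/D}<r<1-\pc(D)$. Let $t=c/d$
and use \eqref{eq:Phi}. As $d,\kappa\to\infty$, we have
$(1-t)^{\lfloor d/D\rfloor}\to e^{-c/D}$, and Markov's inequality gives
$\eps_k\le2c/(\kappa-2D)\to0$. Hence, for all large $d$ and $\kappa$, the
finitely many conditions \eqref{eq:criterion} hold with $r_u=r$. Proposition
\ref{prop:main} then gives $\tc^\kappa(d)\le c/d$.
\end{proof}

\section{Low dimensional models---proof of Theorem \ref{th:low}}
Both bounds follow from Proposition \ref{prop:main} with $D=2$. For the cubic
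lattice we merge two of the three coordinates, as Gomes, Pereira and Sanchis
\cite{GPS} do for Bernoulli percolation. We use the classical fact that
independent bond percolation on $\bbL^2$, with horizontal and vertical
parameters $p_1,p_2\in(0,1)$, percolates when $p_1+p_2>1$ (see \cite{Kesten82}
or \cite[Section 11.9]{Grimmett}).

\begin{proof}[Proof of Theorem \ref{th:low}]
On $\bbL^3$ with $\kappa=5$, take $\Phi(x)=(x_1,x_2+x_3)$. Then $m_u=1$ for
horizontal $u$, $m_u=2$ for vertical $u$, and $\eps_k=t^{k+2}$. Let the
horizontal and vertical edges of $\eta$ be closed with respective probabilities
\[r_1=1-t+t^3,\qquad r_2=(1-t)^2+t^3.\]
If $J$ has $i$ horizontal and $j$ vertical directions, where $0\le i,j\le2$,
then \eqref{eq:criterion} reads
\[(1-t)^{i+2j}+t^{i+j+2}\le r_1^ir_2^j.\]
For $i+j=1$ this is an identity. For $i+j\ge2$ it holds strictly at $t=1/2$.
Indeed, after multiplying by $2^{i+j}$, this assertion becomes
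\[2^{-j}+\tfrac14<\bigl(\tfrac54\bigr)^i\bigl(\tfrac34\bigr)^j.\]
The right-hand side increases with $i$, so only $(i,j)=(2,0),(1,1),(0,2)$ need
checking. These cases read $\frac54<\frac{25}{16}$, $\frac34<\frac{15}{16}$ and
$\frac12<\frac9{16}$. By continuity, \eqref{eq:criterion} holds for all $t>1/2$
close enough to $1/2$. For such $t$ we also have
\[(1-r_1)+(1-r_2)=1+(2t-1)(1-t-t^2)>1,\]
so $\eta$ percolates. Thus $\tc^5(3)\le1/2$.

On $\bbL^2_\boxtimes$ with $\kappa=7$, take $W=\{x:x_1+x_2\text{ is even}\}$
and $\Phi(x)=\frac12(x_1+x_2,x_1-x_2)$. This is an isomorphism from the
subgraph induced by $W$ onto $\bbL^2$, so $m_u=1$. Since $\Delta=8$, we have
$\eps_k=t^{k+4}$. At $t=0.56$, the values of $(1-t)^k+t^{k+4}$ for $k=1,2,3,4$
are less than $0.496$, $0.225$, $0.103$ and $0.048$ respectively, hence less
than $2^{-k}$. So \eqref{eq:criterion} holds with all $r_u$ equal to some
$r<1/2$, and $\eta$ again percolates.
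\end{proof}

\section{Open problems}
It is conjectured in \cite{HdL} that $\tc^3(d)<1$ for every $d\ge3$. In high
dimensions, Theorem \ref{th:general} leaves the constraints $3\le\kappa\le8$
untreated. The estimate \eqref{eq:step} is wasteful in two ways: it counts
every previously revealed edge as feasible, and it abandons a saturated vertex
even when the edges needed there are among the earliest to arrive.

The projection is what limits the number of revealed edges at a vertex. It
would be interesting to dispense with it, for instance in order to extend
Theorem \ref{th:high} to other graphs.
\begin{ques}
Let $G_n$ be infinite connected transitive graphs with degrees
$\Delta_n\to\infty$ and bond percolation thresholds $\pc(G_n)=O(1/\Delta_n)$.
Does $\kappa_n\to\infty$ imply $\tc^{G_n,\kappa_n}/\pc(G_n)\to1$?
\end{ques}

\end{document}
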